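\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\lad}{{\lambda^\bullet}}
\newcommand{\mub}{{\mu(\bullet)}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ext}{{\textstyle\bigwedge}}
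\newcommand{\pair}[2]{\langle #1\,,\,#2\rangle}

\title[Quiver Hall-Littlewood functions via reciprocity]
{Quiver Hall-Littlewood functions and Frobenius reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence of quiver currents applied to $1$ produces a quiver
Hall-Littlewood function. Orr and Shimozono proved that its tensor Schur
coefficients are graded multiplicities in the equivariant Euler
characteristic of a vector bundle on Lusztig's convolution diagram.

We give a short proof of this theorem, for all quivers and all sequences of
currents, by comparing adjoints. The adjoint of the Euler characteristic
restricts a character to a Levi subgroup and multiplies it by one factor for
each block. The adjoint of a current does the same for a single block.
Neither side has to be expanded, and no commutation relation, Demazure
operator or Kostant partition function is used.
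\end{abstract}

\maketitle

\section{Introduction}
Let $Q$ be a quiver, and let $\La^Q$ be the ring of symmetric functions in
one alphabet for each vertex, with a parameter $t_b$ adjoined for each arrow
$b$. Take a list $\bi$ of $m$ vertices, a list $\ba$ of $m$ positive
integers, and a list $\mub$ whose $k$-th entry is a dominant weight of
$GL_{a_k}$. Orr and Shimozono \cite{OS} attach two objects to these data. The
\textit{quiver Hall-Littlewood function} $H^{\bi,\ba}_\mub\in\La^Q$ is created
from $1$ by $m$ operators called quiver currents. The \textit{quiver
Hall-Littlewood series} $\chi^{\bi,\ba}_\mub$ is the Euler characteristic of a
vector bundle on Lusztig's convolution diagram \cite{L}, a graded virtual
character of a product $G$ of general linear groups. Their main theorem
\cite[Theorem 3.1]{OS} says that the function is the polynomial part of the
series. We prove it here (Theorem~\ref{T:main}) by pairing both objects with
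an arbitrary element of $\La^Q$.

\subsection{Earlier work}

\subsubsection{Single loop}
For one vertex with a loop, the currents with $a_k=1$ are the operators of
Jing \cite{J} in the form given by Garsia \cite{G}. For general $\ba$ the
Euler characteristics were studied by Shimozono and Weyman \cite{SW}.
Shimozono and Zabrocki \cite[\S6]{SZ} matched them with products of operators,
by normal ordering the product and recognizing an alternating sum of Kostant
partition functions.

\subsubsection{General quivers}
The geometry for cyclic quivers is due to Finkelberg and Ionov \cite{FI}, and
Panyushev \cite{P} treated a wide class of homogeneous bundles. The proof in
\cite{OS} computes both sides of the theorem. The Euler characteristic is
moved to a product of complete flag varieties, written with a Demazure
operator by the Borel-Weil-Bott theorem, and converted into a Kostant
partition formula. The product of currents is normal ordered, expanded by the
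Cauchy identity, and converted into the same formula.

\subsubsection{Raising operators}
Catalan functions, which are defined by raising operators, are related to
Euler characteristics through the Borel-Weil-Bott theorem in \cite{BMPS}.
A $(q,t)$-analogue of the single loop theorem, stated for characters, appears
in \cite[\S1.2, \S3]{BHMPS}.

\subsection{Lusztig's convolution diagram}
The convolution diagram is a vector bundle over a flag variety $G/P$, where
$P$ has a Levi subgroup $L$ with $m$ blocks. Frobenius reciprocity turns a
$G$-multiplicity in $\chi^{\bi,\ba}_\mub$ into an $L$-multiplicity that
involves one factor $\Delta_k$ for each block (Proposition~\ref{P:series}).
The reciprocity law is Bott's \cite{Bo} (see also \cite{Ko}). We include an
algebraic version of the standard argument, which computes no cohomology
group and does not involve the Weyl group. For a Borel subgroup the
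corresponding identity of characters is in \cite[Lemma 2.3.1]{BHMPS}.

\subsection{Creation operators}
The adjoint of the $k$-th current adjoins the $k$-th block of variables,
multiplies by $\Delta_k$, and takes a multiplicity for that block
(Lemma~\ref{L:adjoint}). The reading of a current as a $GL_a$-isotypic
component goes back to \cite[\S4]{SZ}, and the plethystic shift that we use is
classical. The point of this note is that the two adjoints are already in the
same form. Substituting one block after another, which is the transpose of
normal ordering, then proves the theorem with no further calculation.

We use no result of \cite{OS}. The vanishing and catabolism conjectures made
there are not addressed.

\section{Quiver Hall-Littlewood series}

\subsection{Quiver}
Fix a finite quiver $Q=(Q_0,Q_1)$, possibly with loops and multiple arrows.
The notation $b\colon i\to j$ means that the arrow $b$ has tail $i$ and head
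$j$. Let $t=(t_b\mid b\in Q_1)$ be independent variables. For a vertex $i$ and
a $Q_0$-tuple of alphabets $Y=(Y^{(j)})$, put
\begin{align}\label{E:C}
  C^{(i)}[Y] = \sum_{b\colon i\to j} t_b\,Y^{(j)} - Y^{(i)},
\end{align}
where the sum is over all arrows with tail $i$.

\subsection{Characters}
Groups are over $\C$ and their modules are rational. Let $K$ be a product of
general linear groups, with representation ring $R(K)$. We identify a
finite-dimensional $K$-module $M$ with its character. This is a sum of
monomials, so it can be used as an alphabet in plethystic notation. We write
$M^*$ for the dual of $M$. The series $\Omega=\sum_{n\ge0}h_n$ of complete
symmetric functions takes sums of alphabets to products, and
\begin{align}\label{E:Omega}
  \Omega[t_bM]=\sum_{n\ge0}t_b^n\,\Sym^nM,\qquad
  \Omega[-M]=\sum_{n\ge0}(-1)^n\ext^nM.
\end{align}

Set $(M,N)_K=\dim\Hom_K(M,N)$. This defines a symmetric bilinear form on
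$R(K)$ for which the irreducible characters are orthonormal, and
$(MS^*,N)_K=(M,SN)_K$. Variables that do not belong to $K$, including the
$t_b$, are treated as scalars. In particular, the form for a product of groups
may be evaluated one factor at a time.

\subsection{Flags}
Fix $\bi=(i_1,\dotsc,i_m)\in Q_0^m$, $\ba=(a_1,\dotsc,a_m)\in\Z_{>0}^m$, and
$\mub=(\mu(1),\dotsc,\mu(m))$, where $\mu(k)\in\Z^{a_k}$ is weakly decreasing.
Negative entries are allowed. Let $U(k)$ be a vector space of dimension $a_k$
placed at the vertex $i_k$, and form the $Q_0$-graded spaces
\begin{align*}
  \bV(k)=\bigoplus_{\ell>k}U(\ell)\quad(0\le k\le m),\qquad \bV=\bV(0).
\end{align*}
A superscript $(i)$ denotes the component at $i$, and
$\nu^{(i)}=\dim\bV^{(i)}$. Let
\begin{align*}
  G=\prod_{i\in Q_0}GL(\bV^{(i)})\ \supset\ P\ \supset\
  L=\prod_{k=1}^m GL(U(k)),
\end{align*}
where $P$ is the stabilizer of the flag $\bV(\bullet)$. The points of $G/P$
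are the flags $\bF(\bullet)$ of graded subspaces of $\bV$ with the same graded
dimensions as $\bV(\bullet)$. The Lie algebra of the unipotent radical of $P$
is, as an $L$-module,
\begin{align}\label{E:n}
  \fn=\bigoplus_{k=1}^m\Hom\bigl(U(k),\bV(k)^{(i_k)}\bigr).
\end{align}

\subsection{Lusztig's convolution diagram}
Let $\cW$ be the variety of pairs $(\bF(\bullet),\phi)$, where
$\bF(\bullet)\in G/P$ and $\phi$ assigns to each arrow $b\colon i\to j$ a
linear map $\phi_b\colon\bV^{(i)}\to\bV^{(j)}$ with
\begin{align*}
  \phi_b\bigl(\bF(k-1)^{(i)}\bigr)\subset\bF(k)^{(j)}
  \qquad\text{for $1\le k\le m$.}
\end{align*}
The projection $p\colon\cW\to G/P$ is a homogeneous vector bundle. Its fiber
at the base point is a direct sum of $P$-modules $W_b$, one for each arrow. As
an $L$-module,
\begin{align}\label{E:W}
  W_b=\bigoplus_{k\,:\,i_k=i}\Hom\bigl(U(k),\bV(k)^{(j)}\bigr)
  \qquad\text{for $b\colon i\to j$.}
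\end{align}
The torus $(\C^*)^{Q_1}$ rescales the maps $\phi_b$, with the convention that
linear functions of $\phi_b$ have weight $t_b$.

Reading \eqref{E:n} and \eqref{E:W} one value of $k$ at a time, we see that
\begin{align}\label{E:Delta}
  \Omega\Bigl[\sum_{b\in Q_1}t_bW_b-\fn\Bigr]=\Delta_1\dotsm\Delta_m,
  \qquad\text{where}\quad
  \Delta_k=\Omega\bigl[U(k)^*\,C^{(i_k)}[\bV(k)]\bigr].
\end{align}
These are elements of $R(L)[[t]]$. Note that $\Delta_k$ involves only the
blocks $U(\ell)$ with $\ell\ge k$.

\begin{ex}\label{X:running}
Let $Q$ have vertices $0$ and $1$, a loop $b$ at $0$, and an arrow
$c\colon0\to1$. Take $\bi=(0,0,1)$ and $\ba=(1,1,1)$, and let $x,y,z$ be the
characters of $U(1),U(2),U(3)$. Then $\fn=W_b=y/x$ and $W_c=z/x+z/y$, while
\begin{align*}
  \Delta_1=\frac{1-y/x}{(1-t_by/x)(1-t_cz/x)},\qquad
  \Delta_2=\frac{1}{1-t_cz/y},\qquad \Delta_3=1.
\end{align*}
\end{ex}

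\subsection{Quiver Kostka-Shoji polynomials}
Let $M_\mub$ be the irreducible $L$-module with character
$s_\mub=\prod_k s_{\mu(k)}[U(k)]$. Regard it as a $P$-module through the
quotient $P\to L$, and put
$\cW^\mub=p^*(G\times^PM_\mub)$.\footnote{In \cite[\S2.10]{OS} the bundle
$G\times^PM_\mub$ is presented as the direct image of the line bundle of
weight $\mub$ on $G/B_-$, where $B_-\subset P$ is the lower triangular Borel
subgroup. The descriptions agree because the sections of that line bundle over
$P/B_-$ form the module $M_\mub$ (Borel-Weil).}
The \textit{quiver Hall-Littlewood series} is
\begin{align*}
  \chi^{\bi,\ba}_\mub=\sum_{n\ge0}(-1)^n\,
  \mathrm{ch}_{G\times(\C^*)^{Q_1}}H^n(\cW,\cW^\mub).
\end{align*}
For $d\in\Z_{\ge0}^{Q_1}$ let $S_d=\bigotimes_b\Sym^{d_b}W_b$. The morphism
$p$ is affine, and the ring of functions on its fiber is
$\bigoplus_dS_d^*$. Hence the part of weight $t^d$ in $H^n(\cW,\cW^\mub)$ is
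\begin{align}\label{E:graded}
  H^n\bigl(G/P,\,G\times^P(M_\mub\otimes S_d^*)\bigr),
\end{align}
and $\chi^{\bi,\ba}_\mub\in R(G)[[t]]$. For a dominant weight
$\lad=(\la^{(i)})$ of $G$, the \textit{quiver Kostka-Shoji polynomial} is the
multiplicity
\begin{align}\label{E:K}
  \cK^{\bi,\ba}_{\lad,\mub}(t)=\bigl(\chi^{\bi,\ba}_\mub,\,s_\lad[\bV]\bigr)_G
\end{align}
of the irreducible character
$s_\lad[\bV]=\prod_is_{\la^{(i)}}[\bV^{(i)}]$. For the moment it is a power
series; see Remark~\ref{R:polynomial}.

\subsection{Reciprocity}

\begin{lem}[Bott \cite{Bo}]\label{L:Bott}
Let $M$ be a $P$-module and $F$ a $G$-module, both finite-dimensional, and let
$\cM=G\times^PM$. Then
\begin{align*}
  \sum_{n\ge0}(-1)^n\bigl(H^n(G/P,\cM),F\bigr)_G
  =\bigl(M,\,F\,\Omega[-\fn]\bigr)_L.
\end{align*}
\end{lem}

\begin{proof}
The projection $\pi\colon G/L\to G/P$ is a Zariski locally trivial fibration.
Its fiber $P/L$ is an affine space with tangent space $\fn$ at the base point,
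so the bundle of relative $n$-forms is $\cD^n=G\times^L\ext^n\fn^*$. By the
Poincar\'e lemma for polynomial forms, the relative de Rham complex
$\pi_*\cD^\bullet$ is an equivariant $\cO_{G/P}$-linear resolution of
$\cO_{G/P}$. Tensor it with $\cM$. The terms $\pi_*(\pi^*\cM\otimes\cD^n)$
have no higher cohomology, because $\pi$ is affine and $G/L$ is affine ($L$
being reductive). Thus $H^\bullet(G/P,\cM)$ is the cohomology of a finite
complex of $G$-modules with terms
\begin{align*}
  I^n=\Gamma(G/L,\pi^*\cM\otimes\cD^n)=\Ind_L^G\bigl(M\otimes\ext^n\fn^*\bigr).
\end{align*}
The functor $\Hom_G(F,-)$ is exact, and Frobenius reciprocity gives
$\dim\Hom_G(F,I^n)=(M,F\otimes\ext^n\fn)_L$. Take the alternating sum.
\end{proof}

\begin{prop}\label{P:series}
For every $F\in R(G)[t]$,
\begin{align}\label{E:series}
  \bigl(\chi^{\bi,\ba}_\mub,F\bigr)_G
  =\bigl(s_\mub,\,F\,\Delta_1\dotsm\Delta_m\bigr)_L.
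\end{align}
\end{prop}

\begin{proof}
By linearity we may assume that $F$ is a $G$-module. By \eqref{E:graded} and
Lemma~\ref{L:Bott}, the coefficient of $t^d$ on the left is
$(s_\mub,F\,S_d\,\Omega[-\fn])_L$. Since
$\sum_dt^dS_d=\Omega[\sum_bt_bW_b]$, the claim follows from \eqref{E:Delta}.
\end{proof}

\section{Quiver Hall-Littlewood symmetric functions via adjoint operators}

\subsection{Symmetric functions}
Let $\La^Q$ be the ring of symmetric functions over $\Z[t]$ in the alphabets
$X=(X^{(i)}\mid i\in Q_0)$.\footnote{The $t_b$ are inverted in \cite{OS}, which
has no effect on what follows.} The tensor Schur functions
$s_\lad=\prod_is_{\la^{(i)}}[X^{(i)}]$, indexed by $Q_0$-tuples of partitions,
are an orthonormal basis for the Hall pairing $\pair{\cdot}{\cdot}$. The
adjoint of multiplication by $g$ is written $g^\perp$. For $f\in\La^Q$ and a
tuple of alphabets $Y$, let $f[Y]$ be the result of substituting $Y^{(i)}$ for
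each $X^{(i)}$. For example, $\pair{1}{f}=f[0]$ and $f[\bV]\in R(G)[t]$.

Let $U=u_1+\dotsm+u_a$ be an alphabet placed at a vertex $i$, and let
$U^*=u_1^{-1}+\dotsm+u_a^{-1}$. We need two standard facts
\cite[I.3, I.5]{Mac}. The first is
\begin{align}\label{E:shift}
  \Omega[UX^{(i)}]^\perp f=f[X+U],
\end{align}
where $X+U$ is obtained from $X$ by adding $U$ to $X^{(i)}$. This is Taylor's
formula, since $\Omega=\exp\sum_rp_r/r$ and
$p_r^\perp=r\,\partial/\partial p_r$. The second concerns
$\delta(U)=\prod_{r<s}(1-u_s/u_r)$. If $g$ is a symmetric Laurent polynomial
in $U$ and $\mu\in\Z^a$ is weakly decreasing, then the coefficient of $u^\mu$
in $\delta(U)g$ is
\begin{align}\label{E:Weyl}
  [u^\mu]\,\delta(U)\,g=\bigl(s_\mu[U],g\bigr)_{GL_a}.
\end{align}
It suffices to check this for $g=s_\tau[U]$, where it is read off from the
bialternant formula.

\subsection{Quiver currents}
The \textit{quiver currents} $H^{(i,a)}_\beta$ of \cite[\S3.2]{OS} are the
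operators on $\La^Q$ given by
\begin{align}\label{E:current}
  \sum_{\beta\in\Z^a}u^\beta H^{(i,a)}_\beta
  =\delta(U)\,\Omega[UX^{(i)}]\,\Omega\bigl[U^*C^{(i)}[X]\bigr]^\perp.
\end{align}
Here \eqref{E:C} has been used to collect the skewing operators of \cite{OS}
into one. The \textit{quiver Hall-Littlewood function} is
\begin{align*}
  H^{\bi,\ba}_\mub
  =H^{(i_1,a_1)}_{\mu(1)}\dotsm H^{(i_m,a_m)}_{\mu(m)}\cdot1.
\end{align*}

\begin{thm}[Orr and Shimozono \cite{OS}]\label{T:main}
For every quiver $Q$ and all data $(\bi,\ba,\mub)$,
\begin{align*}
  H^{\bi,\ba}_\mub=\sum_\lad\cK^{\bi,\ba}_{\lad,\mub}(t)\,s_\lad,
\end{align*}
where $\lad$ runs over the $Q_0$-tuples of partitions with
$\ell(\la^{(i)})\le\nu^{(i)}$ for all $i\in Q_0$.
\end{thm}

\begin{rem}\label{R:polynomial}
By \eqref{E:series}, the multiplicity \eqref{E:K} does not change when one
integer is added to all entries of $\lad$ and $\mub$. So the theorem accounts
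for every coefficient of $\chi^{\bi,\ba}_\mub$, and shows that each lies in
$\Z[t]$.
\end{rem}

\begin{lem}\label{L:adjoint}
For weakly decreasing $\mu\in\Z^a$, the adjoint of $H^{(i,a)}_\mu$ is
\begin{align*}
  f\longmapsto
  \Bigl(s_\mu[U],\ f[X+U]\,\Omega\bigl[U^*C^{(i)}[X]\bigr]\Bigr)_{GL_a}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{E:shift}, the adjoint of \eqref{E:current} sends $f$ to
$\delta(U)g$, where $g=f[X+U]\,\Omega[U^*C^{(i)}[X]]$. The first factor of $g$
is a polynomial in $U$, and the $n$-th term of the second has degree $-n$ in
$U$. So the part of $g$ of any given degree in $U$ is a symmetric Laurent
polynomial with coefficients in $\La^Q$. Apply \eqref{E:Weyl} to the part of
degree $|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We show by induction on $m$ that
\begin{align}\label{E:function}
  \pair{H^{\bi,\ba}_\mub}{f}
  =\bigl(s_\mub,\,f[\bV]\,\Delta_1\dotsm\Delta_m\bigr)_L
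  \qquad\text{for all $f\in\La^Q$.}
\end{align}
For $m=0$ both sides are $f[0]$. For $m>0$ let a hat indicate that the first
entry of each list has been deleted. Then $\hat\bV=\bV(1)$ and
$L=GL(U(1))\times\hat L$, and the factors \eqref{E:Delta} of the shorter lists
are $\Delta_2,\dotsc,\Delta_m$. Let $f'$ be the image of $f$ under the adjoint
of the first current. Put $U=U(1)$ and $X=\bV(1)$ in Lemma~\ref{L:adjoint}.
Since $\bV(1)+U(1)=\bV$, this gives
\begin{align*}
  f'[\bV(1)]=\bigl(s_{\mu(1)}[U(1)],\,f[\bV]\,\Delta_1\bigr)_{GL(U(1))}.
\end{align*}
The factors $\Delta_2,\dotsc,\Delta_m$ do not involve $U(1)$, so by induction
\begin{align*}
  \pair{H^{\bi,\ba}_\mub}{f}
  =\pair{H^{\hat\bi,\hat\ba}_{\hat\mu(\bullet)}}{f'}
  &=\bigl(s_{\hat\mu(\bullet)},\,
     f'[\bV(1)]\,\Delta_2\dotsm\Delta_m\bigr)_{\hat L}\\
  &=\bigl(s_\mub,\,f[\bV]\,\Delta_1\dotsm\Delta_m\bigr)_L.
\end{align*}
This proves \eqref{E:function}. By Proposition~\ref{P:series} it says that
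\begin{align*}
  \pair{H^{\bi,\ba}_\mub}{f}=\bigl(\chi^{\bi,\ba}_\mub,\,f[\bV]\bigr)_G.
\end{align*}
Take $f=s_\lad$. If $\ell(\la^{(i)})\le\nu^{(i)}$ for all $i$, the right side
is \eqref{E:K}. Otherwise $s_\lad[\bV]=0$.
\end{proof}

\begin{ex}
In Example~\ref{X:running} take $\mub=((1),(1),(1))$. Here $L$ is a torus, so
$\cK^{\bi,\ba}_{\lad,\mub}(t)$ is the coefficient of $xyz$ in
$s_{\la^{(0)}}[x+y]\,s_{\la^{(1)}}[z]\,\Delta_1\Delta_2$. We find
\begin{align*}
  H^{\bi,\ba}_\mub=(s_{11}+t_bs_2)[X^{(0)}]\,s_1[X^{(1)}]
  +t_c(1+t_b)\,(s_{21}+t_bs_3)[X^{(0)}],
\end{align*}
which agrees with the result of applying the three currents to $1$.
\end{ex}

\begin{rem}
The Kostant partition formula of \cite[\S2.12]{OS} can be recovered
afterwards. List the torus variables $x$ at each vertex in order of increasing
$k$, so that
$\Omega[-\fn]\prod_k\delta(U(k))=\prod_i\delta(\bV^{(i)})$. Let $\mu^\bullet$
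be the weight of $G$ obtained by concatenating the $\mu(k)$ at each vertex,
and let $\rho^{(i)}=(\nu^{(i)}-1,\dotsc,1,0)$. Then \eqref{E:series},
\eqref{E:Weyl} and the bialternant formula give
\begin{align*}
  \cK^{\bi,\ba}_{\lad,\mub}(t)=\sum_{w\in\prod_iS_{\nu^{(i)}}}(-1)^w\,
  \bigl[x^{\mu^\bullet+\rho^\bullet-w(\lad+\rho^\bullet)}\bigr]\,
  \Omega\Bigl[\sum_bt_bW_b\Bigr].
\end{align*}
\end{rem}

\end{document}
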